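\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\FF}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Cameron--Liebler line classes of $\PG(3,q)$\\ with new parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Cameron--Liebler line classes of $\PG(3,q)$ with parameter $(q^2-1)/2$ for every $q\equiv1\pmod 4$, with parameter $(q+1)(q-3)/2$ for every $q\equiv3,11\pmod{12}$, and with parameter $(q+1)(q-2)/2$ for every odd power $q$ of $2$. Each series contains infinitely many parameters not previously known to occur. We also obtain new classes with parameter $(q^2+1)/2$ for every $q\equiv 1\pmod 4$ with $q\ge13$, and new ones admitting $\PGL(2,q)$ for every odd square $q\ge25$. As an application we construct two-intersection sets in $\AG(2,p^{2e})$ for every prime $p\equiv3\pmod4$.
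\end{abstract}

\section{Introduction}

A \emph{spread} of $\PG(3,q)$ is a partition of its points into $q^2+1$ lines. A \emph{Cameron--Liebler line class with parameter $x$}, or simply a \emph{class}, is a set of lines containing exactly $x$ lines of every spread \cite{CL}. The lines through a point form a class with parameter $1$, as do the lines in a plane. Parameters add under disjoint unions, and the complement of a class has parameter $q^2+1-x$. Two classes are \emph{equivalent} if a collineation or correlation maps one to the other or to its complement. The central problem is to decide which parameters occur.

\subsection*{Previous results}

The following infinite families of nontrivial classes are known. See \cite[Section 2]{CP3}, the survey \cite{Ih}, and the recent account in \cite{FI}.

\begin{enumerate}
\item[(K1)] $x=(q^2+1)/2$ with $q$ odd. These are the classes of Bruen and Drudge \cite{BD}, and those derived from them by Gavrilyuk, Matkin and Penttila \cite{GMP} and by Cossidente and Pavese \cite{CP1,CP2}. Each is invariant under a Sylow subgroup of order $q^2$ of the group $\PSL(2,q^2)$ of an elliptic quadric.

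\item[(K2)] $x=(q^2+1)/2$ with $q\equiv1\pmod4$ and $q\ge9$. These classes admit $\PGL(2,q)$. Their existence, and their inequivalence to the earlier examples, is the main theorem of Cossidente and Pavese \cite{CP3}.

\item[(K3)] $x=(q^2-1)/2$ with $q\equiv5,9\pmod{12}$. These were found by computer for $q<200$ by Rodgers \cite{Ro}. They were constructed in general by De Beule, Demeyer, Metsch and Rodgers \cite{DDMR} and by Feng, Momihara and Xiang \cite{FMX}.

\item[(K4)] $x=(q+1)^2/3$ with $q\equiv2\pmod3$, due to Feng, Momihara, Rodgers, Xiang and Zou \cite{FMRXZ}.
\end{enumerate}

A class in (K3) or (K4) avoids all lines through a certain point and all lines in a certain plane not containing that point. Adding these lines gives the parameters $x+1$ and $x+2$. We regard the resulting classes as members of the same family.

\subsection*{New results}

Fix a point $O$ and a plane $\pi$ with $O\notin\pi$. Call a line \emph{ordinary} if it neither passes through $O$ nor lies in $\pi$.

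\begin{theorem}\label{main}
In each of the following cases, the ordinary lines of $\PG(3,q)$ can be partitioned into two Cameron--Liebler line classes with parameters $x$ and $q^2-1-x$.
\[
\begin{array}{lll}
\textup{(A)}& q\equiv1\pmod4, & x=(q^2-1)/2;\\[2pt]
\textup{(B)}& q\equiv3\text{ or }11\pmod{12},\qquad & x=(q+1)(q-3)/2;\\[2pt]
\textup{(C)}& q=2^n\text{ with $n$ odd}, & x=(q+1)(q-2)/2.
\end{array}
\]
Both classes admit a collineation group of order $3(q^2+q+1)$. In particular, classes with parameters $x$, $x+1$ and $x+2$ exist.
\end{theorem}

Case (A) removes the restriction $q\not\equiv1\pmod 3$ from (K3), so its parameter is new for all $q\equiv1\pmod{12}$. In cases (B) and (C) with $q\ge23$, none of $x$, $x+1$, $x+2$ is the parameter of a class in (K1)--(K4) or of its complement. Examples are $(q,x)=(13,84)$, $(23,240)$ and $(128,8127)$. The two pairs $(27,336)$ and $(32,495)$ were known from sporadic computer examples of Rodgers \cite{RoT}. Theorem \ref{main} places these two parameters in infinite families, although we have not compared the line sets themselves. The theorem says nothing about $q\equiv 4,7\pmod{12}$.

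The next theorem extends the main theorem of \cite{CP3} at its own parameter.

\begin{theorem}\label{half}
In each of the following cases, $\PG(3,q)$ has a class with parameter $(q^2+1)/2$ that is equivalent to no class in \textup{(K1)--(K4)} and has the stated property.
\begin{enumerate}
\item[\textup{(a)}] $q\equiv1\pmod4$ and $q\ge13$. The class contains every line through $O$ and no line of $\pi$.
\item[\textup{(b)}] $q$ is an odd square and $q\ge25$. The class admits $\PGL(2,q)$.
\end{enumerate}
\end{theorem}

A \emph{symmetric tactical decomposition} is a partition of the points and a partition of the lines into equally many parts, such that each block of the incidence matrix has constant row sums and constant column sums. The following result was known for $p=3$ \cite{DDMR,FMX}.

\begin{theorem}\label{affine}
Let $q=p^{2e}$, where $p\equiv3\pmod4$ is prime. Then $\PG(3,q)$ has a symmetric tactical decomposition with four point classes and four line classes. Moreover, $\AG(2,q)$ has a point set whose intersection numbers with lines are exactly $(q-\sqrt q)/2$ and $(q+\sqrt q)/2$.
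\end{theorem}

Describing a class by weights on points goes back to \cite{CL}. The idea of splitting the ordinary lines under a cyclic group of order $q^2+q+1$ is due to Rodgers \cite{Ro}, and quartic residues are also used in \cite{DDMR,FMX}. Our method avoids evaluating the sum of the weights on each line. We show only that this sum is a nonzero multiple of $q$ on every ordinary line. A second moment calculation then forces it to equal $\pm q$.

We use two theorems on finite fields.
\begin{itemize}
\item \emph{Ax's theorem} \cite{Ax}. If a polynomial over $\FF_q$ in $n$ variables has degree $d$ with $1\le d<n$, then its number of zeros in $\FF_q^n$ is divisible by $q$.
\item \emph{Weil's bound} \cite[Theorem 5.41]{LN}. Let $\rho$ be a multiplicative character of $\FF_q$ of order $m>1$. Let $f$ be a monic polynomial that is not an $m$th power and has $d$ distinct roots in its splitting field. Then $|\sum_z\rho(f(z))|\le(d-1)\sqrt q$.
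\end{itemize}
Weil's bound is needed only for the inequivalence in Theorem \ref{half}(a).

\section{A second moment criterion}

Put $F=\FF_q$, $E=\FF_{q^3}$ and $v=q^2+q+1$. Let $N:E\to F$ be the norm, which takes each nonzero value exactly $v$ times. Sums over field elements run over $F$ unless stated otherwise. Identify $\PG(3,q)\setminus\pi$ with the affine space $E$, with $O=0$.

There are $(q^2+1)v-2v=(q^2-1)v$ ordinary lines. The affine points of an ordinary line are $d(t-\theta)$, $t\in F$, for some $d\in E^*$ and $\theta\in E\setminus F$. We have $N(d(t-\theta))=P(t)$, where $P$ is $N(d)$ times the minimal polynomial of $\theta$. Thus $P$ is an irreducible cubic over $F$, not necessarily monic.

Call a function $h:F\to\mathbb Z$ \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(H1)] $\sum_t h(at^3)=0$ for every $a\in F^*$.
\item[(H2)] $\sum_\lambda h(\lambda)^2=q(q-1)$.
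\item[(H3)] For every irreducible cubic $P$ over $F$, the sum $\sum_t h(P(t))$ is a nonzero multiple of $q$.
\end{enumerate}
Summing (H1) over $a$ gives $\sum_\lambda h(\lambda)=0$. If $q\not\equiv1\pmod3$, then cubing permutes $F$, so (H1) is equivalent to $\sum_\lambda h(\lambda)=0$.

Given $h$, put $w(X)=h(N(X))$ for $X\in E$ and $w(X)=0$ for $X\in\pi$. Define
\[
S(\ell)=\sum_{X\in\ell}w(X)\quad\text{for each line $\ell$},\qquad
\cL_\pm=\{\ell:S(\ell)=\pm q\}.
\]

\begin{prop}\label{crit}
If $h$ is admissible, then $\cL_+$ and $\cL_-$ partition the ordinary lines. They are Cameron--Liebler line classes with parameters
\[
x_\pm=\frac{(q+1)\bigl(q-1\mp h(0)\bigr)}2 .
\]
Both are invariant under the group of the $3v$ collineations $X\mapsto cX^{q^i}$, where $N(c)=1$ and $i\in\{0,1,2\}$.
\end{prop}

\begin{proof}
From $\sum_\lambda h(\lambda)=0$ and (H2) we get
\begin{equation}\label{moments}
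\sum_X w(X)=-(v-1)h(0),\qquad
\sum_X w(X)^2=vq(q-1)-(v-1)h(0)^2 .
\end{equation}
Each point is on $v$ lines, and two distinct points are on one line. Hence
\[
\sum_\ell S(\ell)^2=(v-1)\sum_Xw(X)^2+\Bigl(\sum_Xw(X)\Bigr)^2
=(v-1)vq(q-1)=q^2\,(q^2-1)v .
\]
By (H3), each of the $(q^2-1)v$ ordinary lines contributes at least $q^2$. Therefore $S(\ell)=\pm q$ on ordinary lines and $S(\ell)=0$ on all other lines.

Take any spread. It has exactly one line through $O$. It also has exactly one line in $\pi$, because its $q^2+1$ lines all meet $\pi$ and partition the $q^2+q+1$ points of $\pi$. Let $x_\pm$ be the number of its lines in $\cL_\pm$. Then $x_++x_-=q^2-1$. Summing $S$ over the spread gives
\[
q(x_+-x_-)=\sum_Xw(X)=-q(q+1)h(0).
\]
These equations give the stated values, which do not depend on the spread. Finally, the listed collineations preserve $w$.
\end{proof}

The divisibility in (H3) will always come from the next lemma.

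\begin{lemma}\label{div}
Let $P$ be a cubic polynomial over $F$. Let
\[
C(y,z)=zy^2+\kappa z^3+(\text{terms of degree at most }2)
\]
be a polynomial over $F$, with $\kappa=0$ if $q\equiv1\pmod3$. Then the number $M$ of solutions $(t,y,z)\in F^3$ of $C(y,z)=P(t)$ is divisible by $q$.
\end{lemma}

\begin{proof}
Let $A$ be the leading coefficient of $P$. The homogenization of $C(y,z)-P(t)$ is a cubic form in four variables. It has $(q-1)M+M_\infty$ zeros in $F^4$, where $M_\infty$ counts the solutions in $F^3$ of $zy^2+\kappa z^3=At^3$.

If $q\not\equiv1\pmod3$, each pair $(y,z)$ determines exactly one $t$, so $M_\infty=q^2$. If $\kappa=0$, there are $q(q-1)$ solutions with $y\ne0$ and $q$ with $y=0$, so again $M_\infty=q^2$. By Ax's theorem, $q$ divides $(q-1)M+q^2$, and hence $q\mid M$.
\end{proof}

\section{Odd characteristic}

Let $q$ be odd, and let $\chi$ be the quadratic character of $F$, with $\chi(0)=0$. We use the standard identity
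\begin{equation}\label{quad}
\sum_z\chi(z^2+az+b)=
\begin{cases}-1& \text{if }a^2\ne4b,\\ q-1&\text{if } a^2=4b.\end{cases}
\end{equation}
A \emph{balanced signing} is a function $\eps:F\to\{0,1,-1\}$ that vanishes exactly at $0$ and has sum zero. Its \emph{transform} is
\[
h(\lambda)=\sum_\mu\eps(\mu)\chi(\lambda-\mu).
\]

\begin{lemma}\label{sign}
The transform $h$ of a balanced signing $\eps$ has sum zero and satisfies \textup{(H2)}. For every irreducible cubic $P$, the sum $\sum_th(P(t))$ is odd, and hence nonzero. Moreover,
\begin{equation}\label{inv}
\sum_\lambda h(\lambda)\chi(\lambda-\mu)=q\,\eps(\mu)\qquad(\mu\in F).
\end{equation}
\end{lemma}

\begin{proof}
The sum of $h$ is zero because the sum of $\chi$ is zero. By \eqref{quad}, the sum $\sum_\lambda\chi(\lambda-\mu)\chi(\lambda-\mu')$ equals $q-1$ if $\mu=\mu'$ and $-1$ otherwise. Since $\eps$ has sum zero, this gives both \eqref{inv} and $\sum h^2=q\sum\eps^2=q(q-1)$.

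For $\lambda\ne0$, the number $h(\lambda)$ is a sum of $q-2$ terms $\pm1$, so it is odd. Since $P$ has no root in $F$, the sum $\sum_th(P(t))$ consists of $q$ odd terms.
\end{proof}

For a polynomial $\phi$ over $F$, put
\[
h_\phi(\lambda)=\sum_z\chi(z)\chi(\lambda-\phi(z)).
\]

\begin{lemma}\label{phi}
Suppose that $\phi(0)=0$ and $\deg\phi\le3$, with $\deg\phi\le2$ if $q\equiv1\pmod3$. Then $q$ divides $\sum_th_\phi(P(t))$ for every irreducible cubic $P$.
\end{lemma}

\begin{proof}
The equation $zy^2+\phi(z)=P(t)$ has no solution with $z=0$. For given $t$ and $z\ne0$, it has $1+\chi(z)\chi(P(t)-\phi(z))$ solutions $y$. Its total number of solutions is therefore $q(q-1)+\sum_th_\phi(P(t))$. Apply Lemma \ref{div}.
\end{proof}

\subsection*{The quartic construction}

Let $q\equiv1\pmod4$. Let $g$ generate $F^*$, and put $C_i=g^i\langle g^4\rangle$. Define a balanced signing by $\eps=1$ on $C_0\cup C_1$ and $\eps=-1$ on $C_2\cup C_3$.

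\begin{prop}\label{A}
The transform $h$ of this signing is admissible. It satisfies $h(g^2\lambda)=-h(\lambda)$, and in particular $h(0)=0$.
\end{prop}

\begin{proof}
We have $\eps(g^2\mu)=-\eps(\mu)$ and $\chi(g^2)=1$, so $h(g^2\lambda)=-h(\lambda)$. The substitution $t\mapsto g^2t$ therefore changes the sign of $\sum_th(at^3)$. This proves (H1).

Since $\chi(-1)=1$, the sum of $\chi(z)$ over the solutions of $g^iz^2=\mu$ equals $2$ for $\mu\in C_i$, equals $-2$ for $\mu\in C_{i+2}$, and is zero otherwise. Thus
\[
2h=h_{z^2}+h_{gz^2}.
\]
As $q$ is odd, Lemmas \ref{sign} and \ref{phi} give (H2) and (H3).
\end{proof}

Together with Proposition \ref{crit}, this proves Theorem \ref{main}(A).

\subsection*{The cubic construction}

Let $q$ be odd with $q\not\equiv1\pmod3$. Fix a nonsquare $\nu\in F$, and put
\[
\phi(z)=
\begin{cases}
(z+1)^3-1&\text{if }q\equiv2\pmod3,\\
z^3-\nu z&\text{if }3\mid q.
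\end{cases}
\]
Then $\phi(0)=0$ and $\phi$ permutes $F$. In the first case this holds because cubing is bijective, and in the second because $\phi$ is additive with trivial kernel. Hence
\[
\eps(\phi(z))=\chi(z)
\]
defines a balanced signing, whose transform is $h_\phi$.

\begin{prop}\label{B}
The function $h=h_\phi$ is admissible, and $h(0)=1-\chi(-1)$.
\end{prop}

\begin{proof}
Since $q\not\equiv1\pmod3$, admissibility follows directly from Lemmas \ref{sign} and \ref{phi}.

Write $\phi(z)=z(z^2+az+b)$, so that $(a,b)=(3,3)$ or $(0,-\nu)$. If $q\equiv2\pmod3$, then $-3$ is a nonsquare, because $F$ has no primitive cube root of unity. So in both cases $a^2\neq 4b$ and $\chi(-b)=-1$. By \eqref{quad},
\[
h(0)=\sum_{z\ne0}\chi\bigl(-(z^2+az+b)\bigr)=-\chi(-1)-\chi(-b)=1-\chi(-1).\qedhere
\]
\end{proof}

If $q\equiv3,11\pmod{12}$, then $h(0)=2$, and Proposition \ref{crit} gives $x_+=(q+1)(q-3)/2$. This proves Theorem \ref{main}(B). If $q\equiv5,9\pmod{12}$, then $h(0)=0$ and $x_\pm=(q^2-1)/2$. We use this case in Section \ref{ineq}.

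\section{Characteristic two}

Let $q=2^n$ with $n$ odd, so that $q\equiv2\pmod3$. Let $\tr:E\to\FF_2$ be the absolute trace, and put $\psi(a)=(-1)^{\tr(a)}$. Since $[E:F]$ is odd, the restriction of $\tr$ to $F$ is the absolute trace of $F$. We take $h$ to be the Kloosterman sum
\[
h(\lambda)=\sum_{z\in F^*}\psi(z+\lambda/z).
\]

\begin{prop}\label{C}
This function is admissible, and $h(0)=-1$.
\end{prop}

\begin{proof}
Orthogonality of additive characters gives $h(0)=-1$, $\sum h=0$ and $\sum h^2=q(q-1)$. So (H1) and (H2) hold. Fix an irreducible cubic $P$, and put
\[
\Sigma=\sum_th(P(t))=\sum_{t\in F}\sum_{z\in F^*}\psi\bigl(z+P(t)/z\bigr).
\]

\emph{Step 1: $q$ divides $\Sigma$.}
The equation $z(y^2+y+z)=P(t)$ has no solution in $F^3$ with $z=0$. For given $t$ and $z\ne0$, it has $1+\psi(z+P(t)/z)$ solutions $y$. So it has $q(q-1)+\Sigma$ solutions, and Lemma \ref{div} applies.

\emph{Step 2: passage to $E$.}
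It remains to show that $\Sigma\ne0$. Put
\[
\Sigma'=\sum_{t\in E}\sum_{z\in E^*}\psi\bigl(z+P(t)/z\bigr).
\]
The map $(t,z)\mapsto(t^q,z^q)$ has order $3$, preserves the summand, and has fixed point set $F\times F^*$. Hence $\Sigma\equiv\Sigma'\pmod3$. It therefore suffices to prove that $\Sigma'=\pm2q^3$.

\emph{Step 3: reduction to two terms.}
Every element of $F$ is a cube. After an affine substitution over $F$ in $t$, we may thus assume that $P$ is monic with no quadratic term. Its roots $\theta$, $\theta_1=\theta^q$ and $\theta_2=\theta^{q^2}$ then have sum zero. With $\delta=\theta_1\theta_2\ne0$, we have
\[
P(\theta+T)=T(T+\theta_1)(T+\theta_2)=T^3+\theta T^2+\delta T .
\]
Substitute $t=\theta+uz$ in $\Sigma'$. We may then include the terms with $z=0$, since they sum to $\sum_{u\in E}\psi(\delta u)=0$. Using $\psi(a)=\psi(a^2)$, we obtain
\begin{align*}
\Sigma'&=\sum_{u\in E}\psi(\delta u)\sum_{z\in E}\psi\bigl(u^3z^2+(1+\theta u^2)z\bigr)\\
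&=\sum_{u\in E}\psi(\delta u)\sum_{z\in E}\psi\bigl((\theta^2u^4+u^3+1)z^2\bigr).
\end{align*}
The inner sum equals $q^3$ if $\theta^2u^4+u^3+1=0$, and is zero otherwise. Putting $s=1/u$ gives
\begin{equation}\label{two}
\Sigma'=q^3\sum_{\substack{s\in E\\ s^4+s=\theta^2}}\psi(\delta/s).
\end{equation}
Since $3n$ is odd, the additive map $s\mapsto s^4+s$ on $E$ has kernel $\FF_2$. Its image lies in $\ker\tr$, and so equals $\ker\tr$. Also $\tr(\theta^2)=\tr(\theta)=0$, because $\theta+\theta_1+\theta_2=0$. Thus \eqref{two} has exactly two terms, indexed by some $s\notin\FF_2$ and by $s+1$.

\emph{Step 4: the two terms are equal.}
Put $m=s^2+s\ne0$. Since $\delta/s+\delta/(s+1)=\delta/m$, we must show that $\tr(\delta/m)=0$.

We have $m^2+m=\theta^2$ and $\tr(m)=0$. Let $m_1=m^q$, $m_2=m^{q^2}$ and $c=m+m_1+m_2$. Then $c^2+c=(\theta+\theta_1+\theta_2)^2=0$, so $c\in\FF_2$. By transitivity of the trace, $0=\tr(m)=nc=c$. Hence $m_1+m_2=m$, and
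\[
\delta^2=(m_1^2+m_1)(m_2^2+m_2)=m_1m_2\,(m_1m_2+m+1).
\]
Put $\alpha=m_1m_2/m$ and $\beta=m_1/m$, so that $\beta+1=m_2/m$. Then
\[
(\delta/m)^2=\alpha^2+\alpha+\beta^2+\beta .
\]
The right side has trace zero, so $\tr(\delta/m)=0$. Therefore $\Sigma'=\pm2q^3$, which proves (H3).
\end{proof}

Proposition \ref{crit} now gives $x_-=(q+1)(q-2)/2$. This completes the proof of Theorem \ref{main}.

\section{Inequivalence and affine two-intersection sets}\label{ineq}

In this section $h$ is admissible with $h(0)=0$. By \eqref{moments}, the weights sum to zero. Hence, for every point $X$,
\begin{equation}\label{star}
\sum_{\ell\ni X}S(\ell)=(v-1)\,w(X).
\end{equation}

\begin{lemma}\label{both}
Every point outside $\pi\cup\{O\}$ lies on lines of both $\cL_+$ and $\cL_-$. Every plane $\sigma\ne\pi$ with $O\notin\sigma$ contains lines of both $\cL_+$ and $\cL_-$.
\end{lemma}

\begin{proof}
Such a point $X$ lies on $v-1$ ordinary lines. If $S$ were constant on them, then \eqref{star} would give $|w(X)|=q$, contrary to (H2).

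For a plane $\tau$, put $W(\tau)=\sum_{X\in\tau}w(X)$. Each point is on $v$ planes, and two distinct points are on $q+1$ planes. So \eqref{moments} gives
\[
\sum_\tau W(\tau)^2=q^2\sum_Xw(X)^2=vq^3(q-1).
\]
The plane $\sigma$ has affine equation $\Tr_{E/F}(aX)=1$ for a unique $a\in E^*$. Hence the $v$ planes $c\sigma$ with $N(c)=1$ are distinct. They have the same value of $W$, so $W(\sigma)^2\le q^3(q-1)$ and $|W(\sigma)|<q^2$.

On the other hand, $(q+1)W(\sigma)$ is the sum of $S$ over the $q(q+1)$ ordinary lines of $\sigma$. If $S$ were constant on these lines, we would have $|W(\sigma)|=q^2$.
\end{proof}

Call a point or plane \emph{pure} for a class if the class contains all or none of the lines incident with it. An equivalence maps pure elements to pure elements. We need the following properties of the known classes with parameter $(q^2+1)/2$. Family (K4) does not have this parameter when $q\ge13$.

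\medskip\noindent\emph{Family \textup{(K1)}.}
Write the elliptic quadric as $X_0X_3=Q(u)$, where $u\in F^2$ and $Q$ is anisotropic with polar form $B$. Up to conjugacy, the Sylow subgroup $U$ in (K1) consists of the maps
\[
(X_0,u,X_3)\mapsto\bigl(X_0,\ u+X_0a,\ X_3+B(u,a)+Q(a)X_0\bigr),\qquad a\in F^2 .
\]
Its point orbits are the single point $R=(0,0,1)$, the sets $\ell\setminus\{R\}$ for the tangent lines $\ell$ at $R$, and orbits of size $q^2$. The group $U$ commutes with the polarity of the quadric. So its only fixed plane is the tangent plane at $R$, and every class equivalent to a member of (K1) is invariant under a conjugate of $U$. Consequently, \emph{the collineation stabilizer of such a class fixes no non-incident point--plane pair and no nondegenerate conic.}

\medskip\noindent\emph{Family \textup{(K2)}.}
Let $k$ be the number of lines of the class incident with a given point or plane. The values of $k$ are listed in \cite[Section 4]{CP3}. They give
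\begin{equation}\label{chars}
|2k-v|\in\{1,\ 2q+1,\ 2q+3,\ 4q+5,\ q^2-2q-4,\ q^2\}.
\end{equation}
This property is invariant under equivalence. In particular, there is no pure point or plane.

\medskip\noindent\emph{Family \textup{(K3)}.}
These classes are constructed on the Klein quadric $\Tr_{E/F}(\xi\xi')=0$ in $E^2$. They are invariant under $(\xi,\xi')\mapsto(\xi,g^4\xi')$, where $g$ generates $F^*$ \cite{Ro,DDMR,FMX}. The two coordinate planes, which this map fixes pointwise, correspond to a pure point and a pure plane of $\PG(3,q)$. Hence \emph{every equivalent class admits a homology of order $(q-1)/4$ whose centre and axis are pure.}

\begin{proof}[Proof of Theorem \ref{half}(a)]
Take $h$ from Proposition \ref{A} if $q\equiv1\pmod{12}$, and from Proposition \ref{B} if $q\equiv5,9\pmod{12}$. Let $\cM$ consist of $\cL_+$ together with all lines through $O$. It is a class with parameter $(q^2+1)/2$.

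Each point of $\pi$, and each plane through $O$, is incident both with a line through $O$ and with a line of $\pi$. So it is not pure for $\cM$. By Lemma \ref{both}, the only pure point is $O$ and the only pure plane is $\pi$. The collineation stabilizer of $\cM$ therefore fixes this non-incident pair. This excludes (K1), and the existence of a pure point excludes (K2).

Family (K3) exists only for $q\equiv5,9\pmod{12}$. Suppose that $\cM$ is equivalent to one of its members. Then $\cM$, and hence $S$, is invariant under $X\mapsto cX$ for all $c\in C_0=\langle g^4\rangle$. By \eqref{star}, so is $w$. Thus $h(c^3\lambda)=h(\lambda)$ for all $c\in C_0$. Since cubing permutes $C_0$, equation \eqref{inv} shows that $\eps$ is constant on the cosets of $C_0$.

Let $\rho$ be a character of $F^*$ of order $4$. On $F^*$, the function $\eps$ is now a linear combination of $1,\chi,\rho,\bar\rho$. We have $\sum\eps=0$ and $\sum\eps\chi=h(0)=0$. Since $\eps$ is real, Parseval's identity gives
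\[
2\Bigl|\sum_\mu\eps(\mu)\rho(\mu)\Bigr|^2=(q-1)^2 .
\]
But $\eps(\phi(z))=\chi(z)=\rho(z^2)$, so
\[
\sum_\mu\eps(\mu)\rho(\mu)=\sum_z\rho\bigl(z^3(z^2+az+b)\bigr).
\]
By Weil's bound, this has absolute value at most $2\sqrt q$. Hence $(q-1)^2\le8q$, which is false for $q\ge13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Take $h$ from Proposition \ref{A}. On $C_0,C_1,C_2,C_3$ it takes constant integer values $\alpha,\beta,-\alpha,-\beta$. By (H2), $\alpha^2+\beta^2=2p^{2e}$. A prime $p\equiv3\pmod4$ that divides a sum of two squares divides both squares. Applying this $e$ times gives $|\alpha|=|\beta|=\sqrt q$. Hence the sets $\cP_\pm=\{X:w(X)=\pm\sqrt q\}$ partition $E^*$.

As point classes take $\{O\}$, $\pi$, $\cP_+$ and $\cP_-$. As line classes take the lines through $O$, the lines of $\pi$, $\cL_+$ and $\cL_-$. For every line $\ell$,
\[
|\ell\cap\cP_+|-|\ell\cap\cP_-|=S(\ell)/\sqrt q .
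\]
So a line of $\cL_\pm$ has $(q\pm\sqrt q)/2$ points in $\cP_+$, and a line through $O$ has $(q-1)/2$. The numbers of points in the other point classes are then determined.

Conversely, the number of ordinary lines through a point $X$ depends only on its point class, as does $w(X)$. By \eqref{star}, the same is true of the numbers of lines of $\cL_+$ and $\cL_-$ through $X$. The counts for the other two line classes are clearly constant. Thus the decomposition is tactical.

Finally, let $\sigma$ be an affine plane of $E$ not containing $O$. All its lines are ordinary, so each meets $\sigma\cap\cP_+$ in $(q\pm\sqrt q)/2$ points. Both numbers occur by Lemma \ref{both}.
\end{proof}

\section{A new family admitting $\PGL(2,q)$}

We now prove Theorem \ref{half}(b). The construction uses the pencil of quadrics from \cite{CP3}, and the idea from \cite{CP2,CP3} of exchanging tangent lines in a Bruen--Drudge class. Here we make the exchange simultaneously at $\sqrt q+1$ quadrics of the pencil.

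Let $q=r^2$ with $r\ge5$ odd, and fix a nonsquare $\nu\in F$. Let $\Gamma=\{u\in F:u^{r+1}=1\}$. All elements of $\Gamma$ are squares in $F$. Let $\eta(u)=u^{(r+1)/2}\in\{\pm1\}$ be the quadratic character of $\Gamma$, and put $e(u)=-\eta(-u)$. Then $\sum_{u\in\Gamma}e(u)=0$.

\begin{lemma}\label{circle}
For distinct $u,a\in\Gamma$ we have $\chi(\nu(u-a))=e(ua)$. For $a\in F$ we have
\[
\sum_{u\in\Gamma}e(u)\chi(\nu(u-a))=
\begin{cases}0&\text{if }a\notin\Gamma,\\ r\,\eta(a)&\text{if }a\in\Gamma.\end{cases}
\]
\end{lemma}

\begin{proof}
We have $\chi(z)=\eta(z^{r-1})$ for $z\in F^*$. So, for $u\in\Gamma$ and $a\ne u$,
\[
e(u)\chi(\nu(u-a))=\eta\bigl(-u(u-a)^{r-1}\bigr)=\eta\Bigl(\frac{a^ru-1}{u-a}\Bigr).
\]
If $a\in\Gamma$, the fraction equals $1/a$. This gives the first assertion and the value $r\eta(a)$. If $a\notin\Gamma$, the fraction is a fractional linear function of $u$ with nonzero determinant $1-a^{r+1}$. It maps $\Gamma$ into $\Gamma$, hence permutes $\Gamma$, and the sum vanishes.
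\end{proof}

For $u\in\Gamma$, let
\[
Q_u=X_1X_3-X_2^2+\nu uX_4^2 .
\]
Since $\nu u$ is a nonsquare, $Q_u=0$ is an elliptic quadric. It has $q^2+1$ points and contains no line, and $\sum_X\chi(Q_u(X))=0$ over the points of $\PG(3,q)$. Writing $[\,\cdot\,]$ for an indicator, define
\begin{align*}
\omega(X)&=q\,[Q_1(X)=0]+e(1)\chi(Q_1(X))-2\sum_{u\in\Gamma}e(u)\chi(Q_u(X)),\\
f(\ell)&=-1+\frac1q\sum_{X\in\ell}\omega(X).
\end{align*}

\begin{lemma}\label{pm}
For every line $\ell$ we have $f(\ell)=\pm1$.
\end{lemma}

\begin{proof}
Put $T_u=q^{-1}\sum_{X\in\ell}\chi(Q_u(X))$. By \eqref{quad}, $T_u=0$ if the restriction $Q_u|_\ell$ is nondegenerate. Otherwise $Q_u|_\ell=cL^2$ for some $c\ne0$ and some nonzero linear form $L$, and $T_u=\chi(c)$. Let $Z+1$ be the number of zeros of $Q_1$ on $\ell$. Then
\[
f(\ell)=Z+e(1)T_1-2\sum_{u\in\Gamma}e(u)T_u .
\]
If all the restrictions are nondegenerate, then $f(\ell)=Z=\pm1$. So suppose that $Q_b|_\ell=cL^2$ for some $b\in\Gamma$. Then $Q_u|_\ell=cL^2+\nu(u-b)X_4^2$ for all $u\in\Gamma$.

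First let $L$ and $X_4$ be linearly independent on $\ell$. Then $T_b=\chi(c)$ and all other $T_u$ vanish. If $b=1$, then $Z=0$. If $b\ne1$, then $Z=\chi(c\nu(b-1))=e(b)\chi(c)$ by Lemma \ref{circle}. In both cases $f(\ell)=-e(b)\chi(c)$.

Now let $X_4=dL$ on $\ell$, with $d\in F$. Every restriction then has rank one, so $Z=0$ and $T_1=\pm1$. If $d=0$, then $T_u$ does not depend on $u$. If $d\ne0$, then $Q_u|_\ell=\nu(u-a)X_4^2$ for some $a\in F$, and $a\notin\Gamma$ because none of the quadrics contains $\ell$. In both cases $\sum_ue(u)T_u=0$, using Lemma \ref{circle} in the second. Thus $f(\ell)=e(1)T_1=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}(b)]
Since $\sum_X\omega(X)=q(q^2+1)$, the function $f$ sums to zero on every spread. By Lemma \ref{pm}, the set $\cN=\{\ell:f(\ell)=1\}$ is a class with parameter $(q^2+1)/2$.

Let an invertible $2\times2$ matrix act on $(X_1,X_2,X_3)$ by its symmetric square and on $X_4$ by its determinant, as in \cite{CP3}. This multiplies every $Q_u$ by the square of the determinant, and so preserves $\omega$. Hence $\cN$ admits $\PGL(2,q)$.

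We next compute $\omega$. In the plane $X_4=0$, it equals $q$ on the conic $X_1X_3=X_2^2$ and $\pm1$ elsewhere. For a point with $X_4=1$, there is a unique $a\in F$ such that $Q_u(X)=\nu(u-a)$ for all $u$. Every $a\in F$ occurs, and Lemma \ref{circle} gives
\[
\omega(X)=
\begin{cases}
q-2r&\text{if }a=1,\\
(1-2r)\eta(a)&\text{if }a\in\Gamma\setminus\{1\},\\
\pm1&\text{if }a\notin\Gamma.
\end{cases}
\]
If $k$ lines of $\cN$ pass through a point $X$, then
\[
2k-v=\sum_{\ell\ni X}f(\ell)=-v+\frac{(v-1)\omega(X)+q(q^2+1)}q=(q+1)\omega(X)-q .
\]
Therefore every collineation stabilizing $\cN$ preserves $\omega$. It thus stabilizes the set $\{\omega=q\}$, which is the conic. This excludes (K1). At every point $|2k-v|\le q^2<v$, so there is no pure point. This excludes (K3). Finally, at a point with $\omega=q-2r$ we have $2k-v=q^2-2r(q+1)$. For $r\ge5$, this lies strictly between $4q+5$ and $q^2-2q-4$. By \eqref{chars}, this excludes (K2).
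\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, Zeroes of polynomials over finite fields, \emph{Amer. J. Math.} 86 (1964), 255--261.

\bibitem{BD} A. A. Bruen and K. Drudge, The construction of Cameron--Liebler line classes in $\PG(3,q)$, \emph{Finite Fields Appl.} 5 (1999), 35--45.

\bibitem{CL} P. J. Cameron and R. A. Liebler, Tactical decompositions and orbits of projective groups, \emph{Linear Algebra Appl.} 46 (1982), 91--102.

\bibitem{CP1} A. Cossidente and F. Pavese, Intriguing sets of quadrics in $\PG(5,q)$, \emph{Adv. Geom.} 17 (2017).

\bibitem{CP2} A. Cossidente and F. Pavese, New Cameron--Liebler line classes with parameter $\frac{q^2+1}{2}$, arXiv:1707.01878.

\bibitem{CP3} A. Cossidente and F. Pavese, Cameron--Liebler line classes of $\PG(3,q)$ admitting $\PGL(2,q)$, arXiv:1807.09118.

\bibitem{DDMR} J. De Beule, J. Demeyer, K. Metsch and M. Rodgers, A new family of tight sets in $\mathcal Q^+(5,q)$, \emph{Des. Codes Cryptogr.} 78 (2016); arXiv:1409.5634.

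\bibitem{FMRXZ} T. Feng, K. Momihara, M. Rodgers, Q. Xiang and H. Zou, Cameron--Liebler line classes with parameter $x=\frac{(q+1)^2}{3}$, \emph{Adv. Math.} 385 (2021); arXiv:2006.14206.

\bibitem{FMX} T. Feng, K. Momihara and Q. Xiang, Cameron--Liebler line classes with parameter $x=\frac{q^2-1}{2}$, \emph{J. Combin. Theory Ser. A} 133 (2015); arXiv:1406.6526.

\bibitem{FI} Y. Filmus and F. Ihringer, The structure of low degree Boolean functions on Grassmann graphs, arXiv:2612.11396.

\bibitem{GMP} A. L. Gavrilyuk, I. Matkin and T. Penttila, Derivation of Cameron--Liebler line classes, \emph{Des. Codes Cryptogr.} 86 (2018), 231--236.

\bibitem{Ih} F. Ihringer, A survey of Cameron--Liebler sets and low degree Boolean functions in Grassmann graphs, arXiv:2411.16288.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Ro} M. Rodgers, Cameron--Liebler line classes, \emph{Des. Codes Cryptogr.} 68 (2013); arXiv:2006.16352.

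\bibitem{RoT} M. Rodgers, \emph{On some new examples of Cameron--Liebler line classes}, Ph.D. thesis, University of Colorado Denver, 2012.

\end{thebibliography}

\end{document}
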